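\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\disc}{\operatorname{disc}}
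\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\esc}{\mathrm{esc}}
\newcommand{\mb}[1]{\mathbf{#1}}

\begin{document}
\title[Shapes of unit lattices with small regulator]{Shapes of unit lattices with small regulator\\ and full escape of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every point of the modular surface is a limit of shapes of unit lattices of totally real cubic orders whose regulator $R$ has the least possible order of magnitude, $\log^2D$, and whose compact diagonal orbits lose all their mass. Along a sequence with $R/\log^2D\to\rho$ no limit shape lies above height $8\sqrt3\,\rho$, and for every large $\rho$ we obtain all shapes up to height $8\sqrt3\,(\rho-\frac1{10})$. The main step replaces the countably many curves of David and Shapira by a two-dimensional region. It is filled by monogenic orders built from polynomial solutions of an equation of Markov type.
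\end{abstract}
\maketitle

\section{Introduction}
An order in a totally real cubic field determines a planar lattice, formed by the logarithms of its units, and a compact orbit of the positive diagonal group $A$ in $X=\SL_3(\bR)/\SL_3(\bZ)$. David and Shapira \cite{DS} followed both objects along explicit families of orders with very small regulator. We show that such orders already approach every shape, and we determine up to an additive constant how large $R/\log^2D$ must be for a given shape to appear.

\subsection{Shapes of unit lattices}
Throughout, an \emph{order} is an order $\cO$ in a totally real cubic field, with a numbering $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ of the real embeddings. Its discriminant and regulator are $D=D_\cO$ and $R=R_\cO$. The map $\psi=(\log|\sigma_i|)_1^3$ sends $\cO^\times$ onto a lattice in $\bR^3_0=\{x\in\bR^3:\sum x_i=0\}$. We identify this plane with $\bC$ by the similarity
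\[
x\mapsto x_1\omega+x_2\omega^2+x_3,\qquad \omega=e^{2\pi i/3}.
\]
The \emph{shape} $\Delta_{\cO^\times}\in\SL_2(\bZ)\backslash\bH$ is the class of $\psi(\cO^\times)$ up to rotation and scaling. We write $[z]$ for the class of $\bZ+\bZ z$. The \emph{height} $h(\Delta)\ge\sqrt3/2$ of a shape is the imaginary part of its representative in the standard fundamental domain.

The main result of \cite{DS} (Theorem 1.4 there) is that the shapes accumulate on countably many explicit curves. The orders used satisfy $R\asymp\log^2D$, which is as small as possible: by Cusick \cite{Cu1}, every order has $R\ge\frac1{16}\log^2(D/4)$. David and Shapira conjectured that the shapes are dense. Dang, Gargava and Li \cite{DGL1} proved this by passing to subgroups of units of unbounded index, and their theorem gives no bound on $R/\log^2D$. To keep track of the regulator we put
\[
\Omega_\rho=\Big\{\lim_n\Delta_{\cO_n^\times}\;:\;D_{\cO_n}\to\infty,\quad R_{\cO_n}/\log^2D_{\cO_n}\to\rho\Big\}.
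\]

\subsection{Escape of mass}
The unimodular lattice $x_\cO=D^{-1/6}\sigma(\cO)\in X$ has a compact $A$-orbit, which carries an invariant probability measure $\mu_\cO$. A sequence of orders exhibits \emph{$c$-escape of mass} if every weak$^*$ limit point of these measures has mass at most $1-c$. The escape is \emph{full} if $c=1$. In \cite{DS} full escape is obtained only when the limit shape is the regular triangle lattice $[\omega]$, and partial escape otherwise. We let $\Omega^\esc_\rho\subset\Omega_\rho$ be the set of limits along sequences with full escape of mass.

\subsection{Structure of the paper and results}
Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every sufficiently large real $\rho$,
\[
\Big\{h\le 8\sqrt3\,\big(\rho-\tfrac1{10}\big)\Big\}\;\subset\;\Omega_\rho^\esc\;\subset\;\Omega_\rho\;\subset\;\Big\{h\le8\sqrt3\,\rho\Big\}.
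\]
\item The last inclusion holds for every $\rho$, and the height in it is attained: for every $\rho\ge\frac1{16}$ the shape $[\frac12+8\sqrt3\,\rho\, i]$ belongs to $\Omega^\esc_\rho$.
\end{enumerate}
\end{theorem}

Thus every shape $\Delta$ is a limit along a sequence with full escape of mass and $R\asymp\log^2D$. The least possible limit of $R/\log^2D$ is $h(\Delta)/(8\sqrt3)+O(1)$. It also follows that the finite limit values of $R/\log^2D$ over all orders form exactly the half-line $[\frac1{16},\infty)$.

The upper bound on the height is elementary. It is proved in \S\ref{sec:prelim}, together with two criteria for escape of mass. The orders are constructed in \S\ref{sec:units}--\S\ref{sec:escape} from the following data.

\begin{definition}
A \emph{mutually cubic triple} consists of nonzero $p,q,r\in\bZ[s]$, any two of which generate the unit ideal, such that $pqr$ divides $p^3+q^3+r^3$.
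\end{definition}

The values of the triples $(a,b,-1)$ are mutually cubic root pairs in the sense of \cite{DS}. Problem 1.5 of \cite{DS} asks whether the relative growth rates of such pairs fill an interval. In \S\ref{sec:triples} we show that the analogous question for triples has a positive answer. As a result the associated curves sweep out a region. For $L\in\bR_{>0}^3$ put
\[
|L|=L_1+L_2+L_3,\qquad E(L)=L_1L_2+L_2L_3+L_3L_1,\qquad z(L)=\frac{L_3-L_2\omega^2}{L_3-L_1\omega}\in\bH .
\]

\begin{theorem}\label{thm:region}
Suppose that $\min L_i=1$ and $|L|<6$. The shapes $[z(L)]$ so obtained fill a neighborhood of $[\omega]$, and each of them is the limit of the shapes of
\begin{enumerate}
\item a sequence of orders $\bZ[\theta]$ with $R/\log^2D\to E(L)/48$ and full escape of mass;
\item a sequence of maximal orders with $D\to\infty$ and $\limsup R/\log^2D\le 3E(L)/(6-|L|)^2$, which exhibits $c$-escape of mass for $c=(6-|L|)^2/(48E(L))$.
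\end{enumerate}
\end{theorem}

In \S\ref{sec:cover} we spread this region over the modular surface by taking sublattices, and deduce Theorem~\ref{thm:main}. We do not settle the problem of \cite{DS} for pairs, nor the following one.

\begin{problem}
Is $\Omega_\rho=\{h\le8\sqrt3\,\rho\}$ for all large $\rho$? Does Theorem~\ref{thm:main} hold for maximal orders?
\end{problem}

The collar left undecided by Theorem~\ref{thm:main} has hyperbolic width $O(1/\rho)$. For small $\rho$ the equality can fail; see Remark~\ref{rem:square}.

\subsection{Comparison with earlier results}
The limit values of $R/\log^2D$ were studied by Cusick \cite{Cu2}, whose examples give the arc at the bottom of the fundamental domain. Orders $\bZ[\theta]$ with two units linear in $\theta$ go back to Thomas, Grundman and Minemura (see \cite[\S3.1]{DS}), and \S\ref{sec:units} extends their treatment in \cite{DS}. The curves of \cite{DS} are given by our formula~\eqref{eq:L} with $\alpha_2=0$. Corso and Rodriguez Hertz \cite[\S1.1]{CRH} suggested that independent growth rates for the two linear units might give an open set of shapes. Full escape of mass with limit shape $[\omega]$ is due to Shapira \cite{Sh}.

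The idea of imposing congruences on the defining polynomial, so that a suborder has a prescribed group of units, is taken from \cite{DGL1}. There the initial shapes accumulate on one arc, so sublattices of bounded index reach only finitely many curves. Here they fill an open set, so a fixed index suffices for each target. The results of \cite{DGL1} and of its sequel in higher rank \cite{DGL2} give density without dividing by rotations, which we do not recover.

\section{Preliminaries}\label{sec:prelim}
For $x\in\bR^3_0$ let $\|x\|_*=\max x_i-\min x_i$. The next lemma is the standard argument behind Cusick's inequality, with the shape retained.

\begin{lemma}\label{lem:lower}
Let $\cO$ be an order with $D>64$. Every nonzero $x\in\psi(\cO^\times)$ satisfies $\|x\|_*\ge\frac12\log(D/64)$, and
\[
R\ge\frac{h(\Delta_{\cO^\times})}{8\sqrt3}\log^2(D/64)\ge\frac1{16}\log^2(D/64).
\]
In particular $\Omega_\rho\subset\{h\le8\sqrt3\,\rho\}$.
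\end{lemma}
\begin{proof}
Let $\epsilon\ne\pm1$ be a unit with conjugates $|\epsilon_1|\ge|\epsilon_2|\ge|\epsilon_3|$. Then $\bZ[\epsilon]$ is a suborder, so
\[
D\le\prod_{i<j}(\epsilon_i-\epsilon_j)^2\le64\,\epsilon_1^4\epsilon_2^2=64\,(\epsilon_1/\epsilon_3)^2 .
\]
This is the first claim. The Euclidean covolume of $\psi(\cO^\times)$ is $\sqrt3R$. It also equals $h(\Delta_{\cO^\times})|x|^2$ for a shortest nonzero vector $x$, and $|x|^2\ge\frac12\|x\|_*^2$.
\end{proof}

\begin{remark}\label{rem:square}
The equality $|x|^2=\frac12\|x\|_*^2$ holds only on the lines spanned by the permutations of $(1,0,-1)$. No two of these are orthogonal. So for $\rho=1/(8\sqrt3)$ the square lattice has height $8\sqrt3\,\rho$ but is not in $\Omega_\rho$.
\end{remark}

Let $X_\varepsilon\subset X$ be the set of lattices with no nonzero vector shorter than $\varepsilon$. These sets are compact, and every compact set lies in one of them. As explained in \cite[\S2]{DS}, the condition $\exp(x)x_\cO\in X_\varepsilon$ depends only on $x$ modulo $\psi(\cO^\times)$, and $\mu_\cO(X_\varepsilon)$ is the proportion of $\bR^3_0/\psi(\cO^\times)$ on which it holds.

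A diagonal argument shows that the set of pairs $(\Delta,\rho)$ with $\Delta\in\Omega^\esc_\rho$ is closed. The same is true if only monogenic orders are allowed. We use this freely.

\begin{lemma}\label{lem:partial}
A sequence of orders with $D\to\infty$ and $\limsup R/\log^2D\le\rho$ exhibits $\frac1{16\rho}$-escape of mass.
\end{lemma}
\begin{proof}
Fix $0<c<\frac14$. By Lemma~\ref{lem:lower}, the hexagon $\|x\|_*\le c\log D$ injects into $\bR^3_0/\psi(\cO^\times)$ for large $D$. In the coordinates $(x_1,x_2)$ the hexagon has area $c^2\log^2D$ and the torus has area $R$. On the hexagon $\max x_i\le\frac23c\log D$, so $\exp(x)D^{-1/6}(1,1,1)\to0$ uniformly. Now let $c\to\frac14$.
\end{proof}

In algebraic families the escape is full. Let $\cK\subset\bQ((1/w))$ be the field of Laurent series that converge for large $w$, with the usual degree. The proof below uses Mahler's analogue of Minkowski's theorem \cite{Ma}, for which we include the short argument.

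\begin{lemma}\label{lem:full}
Let $g\in\GL_3(\cK)$, and let $\cO_n$ be orders indexed by an infinite set of positive integers. Assume that $\sigma(\cO_n)$ contains $g(n)\bZ^3$ with bounded index, and that $\psi(\cO_n^\times)/\log n$ converges to a lattice in $\bR^3_0$. Then $(\cO_n)$ exhibits full escape of mass.
\end{lemma}
\begin{proof}
Let $\delta=\deg\det g$, so that $D_{\cO_n}^{1/6}\asymp n^{\delta/3}$. Take $x\in\bR^3_0$ such that no $\delta/3-x_i$ is an integer, and put $n_i=\lfloor\delta/3-x_i\rfloor$. Then $\sum n_i\ge\delta-2$, so $g'=\operatorname{diag}(w^{-n_i})g$ has $\deg\det g'\le2$.

Among the matrices in $g'\GL_3(\bQ[w])$ choose one for which the sum of the column degrees is least; this sum is bounded below by $\deg\det g'$. The leading coefficient vectors of its columns are linearly independent, since a relation would allow us to lower the degree of a column. Hence the sum equals $\deg\det g'$, and some column has degree at most $0$. Clearing denominators, we find $0\ne\mb v\in\bZ[w]^3$ with $\deg(g\mb v)_i\le n_i$ for all $i$.

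For large $n$ the lattice $\exp(x\log n)x_{\cO_n}$ therefore has a nonzero vector whose coordinates are $O(n^{x_i-\delta/3+n_i})=o(1)$. This holds for almost every $x$. The lattices $\psi(\cO_n^\times)/\log n$ have fundamental domains inside a fixed bounded set, with area bounded below. Dominated convergence gives $\mu_{\cO_n}(X_\varepsilon)\to0$ for every $\varepsilon>0$.
\end{proof}

\section{Construction of cubic orders}
\subsection{Orders with two linear units}\label{sec:units}
Until the end of \S\ref{sec:escape} we fix a mutually cubic triple $(p,q,r)$ with degrees $(\alpha_1,\alpha_2,\alpha_3)$. We assume that the degrees are positive and that one of them is larger than the other two. Put $S=\alpha_1+\alpha_2+\alpha_3$, and choose $b,d\in\bZ[s]$ with $pd-qb=r$.

\begin{lemma}\label{lem:poly}
There is a monic cubic $f_0\in\bZ[s][x]$ with $p^3f_0(b/p)=1$ and $q^3f_0(d/q)=-1$.
\end{lemma}
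\begin{proof}
Modulo $p$ we have $q^3b^3\equiv-r^3\equiv q^3$, so $b^3\equiv1$. Likewise $d^3\equiv-1$ modulo $q$. Thus $C=(1-b^3)/p$ and $C'=-(1+d^3)/q$ lie in $\bZ[s]$. The pairs $(b,p)$ and $(d,q)$ generate the unit ideal, so there are linear forms $l,l'$ over $\bZ[s]$ with $l(b,p)=l'(d,q)=1$.

Modulo $r$ we have $p\cdot(d,q)\equiv q\cdot(b,p)$. Hence $p\,l(d,q)\equiv q$ and
\[
p^3qC'=-p^3-p^3d^3\equiv q^3-q^3b^3=pq^3C .
\]
It follows that $C'-C\,l(d,q)^2=rC''$ for some $C''\in\bZ[s]$. The form
\[
F(x,y)=x^3+y\big(C\,l(x,y)^2+C''(px-by)\,l'(x,y)\big)
\]
satisfies $F(b,p)=1$ and $F(d,q)=-1$. Take $f_0=F(x,1)$.
\end{proof}

Let $\theta$ be a root of
\[
f_t(x)=f_0(x)+t\,(px-b)(qx-d),
\]
and put $u=q\theta-d$ and $v=b-p\theta$. By Lemma~\ref{lem:poly} both have norm $1$, so they are units of $\bZ[\theta]$ when $s,t$ are integers. They satisfy $pu+qv+r=0$.

Where $pqr\ne0$ we can replace $\theta$ by the coordinate $\xi$ given by
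\begin{equation}\label{eq:xi}
\xi=-pu/r,\qquad 1-\xi=-qv/r .
\end{equation}
Put $P=p^3/r^3$, $Q=q^3/r^3$ and $W=\Tr\xi-1$. The characteristic polynomial of $\xi$ takes the values $P$ at $0$ and $-Q$ at $1$, so it equals
\begin{equation}\label{eq:G}
G(Z)=Z(Z-1)(Z-W)+P(1-Z)-QZ .
\end{equation}
Since $\Tr\theta+tpq$ does not depend on $t$, there is $t_*\in\bQ(s)$ with $W=(t-t_*)p^2q^2/r$. For $\tau>0$ define
\begin{equation}\label{eq:L}
L_i=\tau+2S-3\alpha_i\qquad(i=1,2,3).
\end{equation}

\begin{lemma}\label{lem:roots}
Assume that all $L_i>0$. Let $s,t$ be integers with $s\to+\infty$ and $|t-t_*(s)|\asymp s^\tau$. Then $f_t$ is eventually irreducible and totally real, and $\disc f_t\asymp s^{4\tau+2S}$. For a suitable numbering of the roots we have, modulo $\bR(1,1,1)$,
\begin{equation}\label{eq:psi}
\psi(u)\equiv(-L_1,0,L_3)\log s+O(1),\qquad \psi(v)\equiv(0,-L_2,L_3)\log s+O(1).
\end{equation}
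Consequently $\psi(v)/\psi(u)\to z(L)$ in $\bC$, and the regulator of the pair $u,v$ is $R'\sim\frac13E(L)\log^2s$.
\end{lemma}
\begin{proof}
We have $|W/P|\asymp s^{L_1}$, $|W/Q|\asymp s^{L_2}$ and $|W|\asymp s^{L_3}$. By \eqref{eq:G}, uniformly for bounded $y$,
\[
G(-Py/W)/P\to1-y,\qquad G(1-Qy/W)/Q\to y-1 .
\]
So $G$ has real roots with $\xi_1\sim-P/W$ and $1-\xi_2\sim Q/W$. The third root is $\xi_3=W+1-\xi_1-\xi_2\sim W$. Now \eqref{eq:xi} gives \eqref{eq:psi}, and $\disc f_t\sim(r/pq)^6W^4\asymp s^{4\tau+2S}$. The two vectors in \eqref{eq:psi} and $(1,1,1)$ have determinant $E(L)$, which gives $R'$.

If a root $\theta_i$ were an integer, the corresponding values of $u$ and $v$ would be $\pm1$. Then $\psi(u),\psi(v)\in\bR^3_0$ would both have $i$-th coordinate zero, contradicting $R'\ne0$. So $f_t$ is irreducible.
\end{proof}

\subsection{Congruence conditions}\label{sec:cong}
We impose three conditions on $(s,t)$. The first prevents the units from being small powers, the second produces a suborder, and the third produces a larger order.

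\begin{lemma}\label{lem:saturate}
Let $B,N_0\ge1$ and $s_1$ be integers with $(pqr)(s_1)\neq0$. There are integers $t_1$ and $N_1\geq1$, with $N_1$ prime to $N_0$, having the following property. If $(s,t)\equiv(s_1,t_1)\bmod N_1$, the field $K=\bQ(\theta)$ is totally real cubic, and $u,v$ are independent, then the index of $\pm\langle u,v\rangle$ in $\cO_K^\times$ has no prime factor $\ell\le B$.
\end{lemma}
\begin{proof}
If $\ell$ divides the index, then $\pm u^{a_1}v^{a_2}$ is an $\ell$-th power in $K$ for some nonzero $(a_1,a_2)\in\{0,\dots,\ell-1\}^2$. We exclude each of the finitely many $(\ell,a_1,a_2)$ by a congruence modulo its own prime $\ell'>100$, chosen with $\ell'\equiv1\bmod2\ell$ and $\ell'\nmid N_0\,(pqr)(s_1)$.

Work in $\bF_{\ell'}$ with $s=s_1$. As $t$ varies, $W$ takes every value. An element $\xi\ne0,1$ is a root of $G$ exactly when $W=\xi-P/\xi-Q/(\xi-1)$. It is then a simple root unless $1+P/\xi^2+Q/(\xi-1)^2=0$, which happens for at most four $\xi$.

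Let $\chi$ be a character of $\bF_{\ell'}^\times$ of order $\ell$, so that $\chi(-1)=1$. Regard $u,v$ as functions of $\xi$ by \eqref{eq:xi}. Up to a factor of modulus one, $\sum_{\xi\ne0,1}\chi(u^{a_1}v^{a_2})$ is a Jacobi sum of two characters that are not both trivial. Its modulus is therefore at most $\sqrt{\ell'}<\ell'-10$ \cite[Ch.~8]{IR}, so more than four terms differ from $1$.

We can thus choose $t$ modulo $\ell'$ so that $G$ has a simple root at which $\chi(u^{a_1}v^{a_2})\ne1$. By Hensel's lemma this root gives an embedding $K\to\bQ_{\ell'}$ under which $\pm u^{a_1}v^{a_2}$ is not an $\ell$-th power.
\end{proof}

Call a pair of coprime positive integers $(j,k)$ \emph{admissible} if $k\ge3$ or $j=k=1$.

\begin{lemma}\label{lem:sub}
Let $(j,k)$ be admissible. There are a prime $\ell$ and a class of pairs $(s,t)$ modulo $\ell$ with the following property. If $(s,t)$ is in this class and $f_t$ is irreducible, then every order $\cO'\supset\bZ[\theta]$ has a suborder $\cO\supset\ell\cO'$ such that
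\[
u^{a_1}v^{a_2}\in\cO\iff j\mid a_1\ \text{ and }\ k\mid a_2 .
\]
\end{lemma}
\begin{proof}
We may assume $k\ge3$. Let $\zeta,\zeta'\in\bC$ be roots of unity of orders $j,k$. We first find algebraic numbers $s_0,t_0$ at which $f_t$ has two roots $\theta_0,\theta_0'$ with
\begin{equation}\label{eq:two}
u(\theta'_0)=\zeta u(\theta_0),\qquad v(\theta_0')=\zeta'v(\theta_0).
\end{equation}

Suppose $j=1$, and let $s_0$ be a root of $q$. At $s_0$ the numbers $p,r,d$ are nonzero, $u=-d$ is constant, and $v$ is an affine function of $\theta$ with nonzero slope. Its characteristic polynomial is $y^3-C_1y^2+(C_2-p^3d\,t)y-1$, with $C_1,C_2$ independent of $t$. Since $\zeta'\ne-1$, the equation $y_0+\zeta'y_0+1/(\zeta'y_0^2)=C_1$ has a solution $y_0\ne0$. For a suitable $t_0$ the three summands are the roots of the characteristic polynomial, and \eqref{eq:two} follows.

Suppose $j\ge2$, and put $\xi_0=(1-\zeta')/(\zeta-\zeta')$. Then $1-\zeta\xi_0=\zeta'(1-\xi_0)$. Let $s_0$ be a root of
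\begin{equation}\label{eq:place}
\frac{p^3}{\zeta\xi_0^2}+\frac{q^3}{\zeta'(1-\xi_0)^2}+r^3 ,
\end{equation}
which is a nonconstant polynomial by our assumption on the degrees. The numbers $|\xi_0|$, $|1-\xi_0|$, $1$ are proportional to $|1-\zeta'|$, $|1-\zeta|$, $|1-\zeta/\zeta'|$. They are distinct, because the orders $k,j,jk$ are distinct. Hence the three coefficients in \eqref{eq:place} are distinct. If one of $p,q,r$ vanished at $s_0$, the other two would have nonzero opposite cubes, and \eqref{eq:place} could not vanish. So $(pqr)(s_0)\ne0$.

By \eqref{eq:place}, the number $\xi_0''=-P/(\zeta\xi_0^2)$ satisfies $1-\xi_0''=-Q/(\zeta'(1-\xi_0)^2)$. The monic cubic with roots $\xi_0,\zeta\xi_0,\xi_0''$ therefore takes the values $P$ at $0$ and $-Q$ at $1$. It equals $G$ for a suitable $t_0$, and \eqref{eq:two} follows again.

Now take a prime of degree one of the number field $\bQ(s_0,t_0,\theta_0,\theta_0',\zeta,\zeta')$ at which these six numbers are integral and whose residue characteristic $\ell$ does not divide $jk$. For integers $(s,t)$ congruent to $(s_0,t_0)$ modulo this prime, the two roots give homomorphisms $\phi,\phi':\bZ[\theta]\to\bF_\ell$. The quotients $\phi'(u)/\phi(u)$ and $\phi'(v)/\phi(v)$ have the coprime orders $j$ and $k$. Since $\cO'$ is integral over $\bZ[\theta]$, both maps extend to homomorphisms $\cO'\to\overline{\bF}_\ell$. Let $\cO$ be the subring on which the extensions agree.
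\end{proof}

\begin{lemma}\label{lem:double}
There is a nonconstant $\pi\in\bZ[s]$, with positive leading coefficient, such that for every $e\ge0$ there are $x_e,t_e\in\bQ[s]$ with
\[
f_{t_e}(x_e)\equiv f_{t_e}'(x_e)\equiv0\pmod{\pi^{2e}}\quad\text{in }\bQ[s].
\]
\end{lemma}
\begin{proof}
Put $f_\infty=(px-b)(qx-d)$. Over $\bQ(s)$ the polynomial $f_0'f_\infty-f_0f_\infty'$ has degree $4$ in $x$. It is prime to $f_\infty$, whose roots are simple and are not roots of $f_0$. Let $H\in\bQ[s][x]$ be an irreducible factor of it of positive degree in $x$.

The polynomial $H$ has a root modulo infinitely many primes of $\bQ[s]$. This is clear if $H(0)=0$. Otherwise, for any product of primes $\Pi$ and large $n$, the polynomial $H(H(0)\Pi s^n)/H(0)$ is nonconstant and congruent to $1$ modulo $\Pi$.

Choose such a prime $\pi$ that divides neither the leading coefficient of $H$, nor its discriminant, nor its resultant with $f_\infty$. By Hensel's lemma $H$ has a root $x$ in the $\pi$-adic completion of $\bQ[s]$, and $f_\infty(x)$ is a unit there. For $t=-f_0(x)/f_\infty(x)$ we get $f_t(x)=f_t'(x)=0$. Reduce $x$ and $t$ modulo $\pi^{2e}$.
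\end{proof}

\subsection{Families with escape of mass}\label{sec:escape}
We now combine the three conditions in a one-parameter family.

\begin{theorem}\label{thm:family}
Let $\tau>2\beta\ge0$ be real, assume that the numbers \eqref{eq:L} are positive, and let $(j,k)$ be admissible. Then
\[
\Big[\frac kj\,z(L)\Big]\in\Omega_\rho^\esc\qquad\text{for}\qquad\rho=\frac{jk\,E(L)}{3\,(4\tau+2S-2\beta)^2}.
\]
If $\beta=0$ and $j=k=1$, the orders can be taken of the form $\bZ[\theta]$.
\end{theorem}
\begin{proof}
By closedness we may assume that $\tau$ and $\beta$ are rational. Put $\delta=4\tau+2S-2\beta$, fix an integer $B>16E(L)/(3\delta^2)$, and take $\pi$ from Lemma~\ref{lem:double}. Take $\ell$ and the class given by Lemma~\ref{lem:sub}, and an integer $s_1$ in its first coordinate with $(\pi pqr)(s_1)\ne0$. Apply Lemma~\ref{lem:saturate} with $N_0=\ell$. The Chinese remainder theorem gives $t_1$ and $N$ such that the conclusions of both lemmas hold for $(s,t)\equiv(s_1,t_1)\bmod N$.

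\emph{The family.} Choose an integer $J>\deg\pi$ such that $J\tau$ and $e=J\beta/\deg\pi$ are integers. Substitute
\[
s=s(w)=w+\pi(w)(w-s_1)^{J-\deg\pi},
\]
and put $m=\pi(w)^e$. Then $s(w)\in\bZ[w]$ has degree $J$, we have $s(s_1)=s_1$, and $\pi(w)$ divides $\pi(s(w))$. Since $m^2(w-s_1)$ has degree $2J\beta+1\le J\tau$, there is $t\in\bQ[w]$ with
\[
t(s_1)=t_1,\qquad t\equiv t_e(s(w))\bmod m^2,\qquad\deg\big(t-t_*(s(w))\big)=J\tau .
\]
Let $w=n\to+\infty$ through the integers congruent to $s_1$ modulo $N$ times a common denominator of the coefficients of $t$. Then $s(n)$ and $t(n)$ are integers congruent to $s_1$ and $t_1$ modulo $N$, and Lemma~\ref{lem:roots} applies.

The polynomial $G/W$ has coefficients in $\bQ[[1/w]]$ and reduces to $-Z(Z-1)$ at $w=\infty$. By Hensel's lemma two of its roots, and hence all three, lie in $\bQ((1/w))$. Being algebraic over $\bQ(w)$, they converge for large $w$. So the three real conjugates of $\theta$ are the values at $n$ of three elements of $\cK$.

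\emph{The larger order.} The element $\eta=\theta-x_e(s(w))$ satisfies $\eta^3+c_2\eta^2+c_1\eta+c_0=0$, where $c_i\in\bQ[w]$ and $m^2$ divides $c_1$ and $c_0$. For $\nu=(\eta^2+c_2\eta)/m$ we have
\[
\eta^2=m\nu-c_2\eta,\qquad\eta\nu=-\frac{c_1\eta+c_0}{m},\qquad\nu^2=-\frac{c_1}{m}\nu-\frac{c_0}{m^2}(\eta+c_2).
\]
So for a suitable integer $c\ge1$, the $\bZ[w]$-span of $1,c\eta,c\nu$ is a ring containing $c\theta$. Let $\cO_n''$ be its specialization at $w=n$, and put $\cO_n'=\cO_n''[\theta]\subset c^{-2}\cO_n''$. Then
\[
D_{\cO'_n}\asymp\disc f_t/m^2\asymp s^\delta .
\]
When $\beta=0$ we simply take $\cO_n''=\cO_n'=\bZ[\theta]$, with basis $1,\theta,\theta^2$.

By Lemmas~\ref{lem:lower} and~\ref{lem:roots}, the index of $\pm\langle u,v\rangle$ in $\cO_n'^\times$ is at most $16E(L)/(3\delta^2)+o(1)$, hence eventually less than $B$. It has no prime factor up to $B$, so it equals $1$.

\emph{The suborder.} Lemma~\ref{lem:sub} gives an order $\cO_n$ between $\ell\cO_n'$ and $\cO'_n$ with $\cO_n^\times=\pm\langle u^j,v^k\rangle$. By Lemma~\ref{lem:roots} its shape tends to $[kz(L)/j]$, and $R/\log^2D\to\rho$. It contains $\ell\cO_n''$ with bounded index, and the conjugates of our basis of $\ell\cO''_n$ form a matrix $g(n)$ with $g\in\GL_3(\cK)$. By \eqref{eq:psi} and Lemma~\ref{lem:full} the escape of mass is full.
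\end{proof}

For maximal orders we leave $t$ free and count fields.

\begin{theorem}\label{thm:fields}
Let $\tau>0$ and assume that the numbers \eqref{eq:L} are positive. Then $[z(L)]$ is a limit of shapes of maximal orders with $D\to\infty$ and $\limsup R/\log^2D\le E(L)/(3\tau^2)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:saturate} with $B>16E(L)/(3\tau^2)$. Let $s\equiv s_1\bmod N_1$ be large and put $T=s^\tau$. There are $\gg T$ integers $t\equiv t_1\bmod N_1$ with $T\le t-t_*(s)\le2T$. By Lemma~\ref{lem:roots} each gives a totally real cubic field $K$ and a unit $u\in K$ with $|\psi(u)|\ll\log s$. The trace of $u$ determines $t$.

Only finitely many cubic integers have all conjugates below a given bound, so the nonzero vectors of all the lattices $\psi(\cO_K^\times)$ are bounded away from zero. Hence each field contains $O(\log^2s)$ such units, and we obtain $\gg T/\log^2s$ non-isomorphic fields. The number of totally real cubic fields with discriminant at most $Y$ is $O(Y)$ \cite{DH}. So for large $s$ one of our fields has $D_{\cO_K}>T/\log^3s$.

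For this field, Lemma~\ref{lem:lower} shows that the index of $\pm\langle u,v\rangle$ in $\cO_K^\times$ is less than $B$. It therefore equals $1$, and Lemma~\ref{lem:roots} completes the proof.
\end{proof}

\subsection{Finding mutually cubic triples}\label{sec:triples}
Our triples come from the equation
\begin{equation}\label{eq:markov}
x^2+y^2+z^2-xy-yz-zx=\kappa\,xyz ,
\end{equation}
which implies
\begin{equation}\label{eq:cubes}
x^3+y^3+z^3=\big(3+\kappa(x+y+z)\big)\,xyz .
\end{equation}
Markov equations with such mixed terms are studied in \cite{GM}. As for the classical equation \cite{Za}, the sizes of the solutions follow the Euclidean algorithm. We start from a solution in monomials, chosen so that the algorithm ends at a solution in polynomials.

\begin{theorem}\label{thm:triples}
Let $m,n$ be coprime positive integers and $a=m+n$. For some $\epsilon=\pm1$ there is a mutually cubic triple with degrees
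\[
2a(m-1)+1-\epsilon,\qquad 2a(n-1)+1+\epsilon,\qquad 2a(m+n-1)+1 .
\]
\end{theorem}
\begin{proof}
We consider primitive vectors of $\bZ^2$ up to sign. A \emph{superbase} is a set $\{\mb v,\mb w,\mb v+\mb w\}$ where $\mb v,\mb w$ is a basis. Join it to $\{\mb v,\mb w,\mb v-\mb w\}$ by an edge. The resulting graph is a trivalent tree, in which the superbases containing a given vector form a path \cite[Lecture~1]{Co}.

Let $\mb f=(n,m)$. Choose $\mb g$ so that $\mb f,\mb g$ is a basis and both $\mb g$ and $\mb f-\mb g$ have nonnegative entries. Define linear forms
\[
l_0(x,y)=x+y,\qquad l_\infty(x,y)=x+y-2a\epsilon\,(mx-ny),
\]
where $\epsilon=\pm1$ is the value of $mx-ny$ at $\mb g$. Since $0<l_0(\mb g)<a=l_0(\mb f)$, we have
\begin{equation}\label{eq:start}
|l_\infty(\mb v)|=2a-l_0(\mb v)\qquad\text{for }\mb v\in\{\mb f,\mb g,\mb f+\mb g\}.
\end{equation}
For these three vectors put $M_{\mb v}=\gamma(\mb v)s^{1-l_0(\mb v)}$, where $\gamma(\mb v)=-1$ if $\mb v\equiv(0,1)\bmod2$ and $\gamma(\mb v)=1$ otherwise. These are units of $\bZ[s^{\pm1}]$, so they solve \eqref{eq:markov} for some $\kappa\in\bZ[s^{\pm1}]$.

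If $(x,y,z)$ is a solution in nonzero pairwise comaximal elements of $\bZ[s^{\pm1}]$, then so is $(x,y,z')$ with $z'=x+y+\kappa xy-z$, because $zz'=x^2-xy+y^2$. Moving along the tree, we thus define $M_{\mb v}\in\bZ[s^{\pm1}]$ for all primitive $\mb v$. Every superbase carries a pairwise comaximal solution, and for every basis
\begin{equation}\label{eq:exchange}
M_{\mb v+\mb w}M_{\mb v-\mb w}=M_{\mb v}^2-M_{\mb v}M_{\mb w}+M_{\mb w}^2 .
\end{equation}

Let $\ord$ denote the order at $s=0$. The form $x^2-xy+y^2$ is positive definite, so the extreme terms on the right of \eqref{eq:exchange} do not cancel. Hence both $F(\mb v)=\deg M_{\mb v}$ and $F(\mb v)=-\ord M_{\mb v}$ satisfy
\[
F(\mb v+\mb w)+F(\mb v-\mb w)=2\max\big(F(\mb v),F(\mb w)\big).
\]
So does $|l|+\text{const}$ for any linear form $l$. Comparing values on the initial superbase by \eqref{eq:start}, we get for all $\mb v$
\begin{equation}\label{eq:deg}
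\ord M_{\mb v}=1-|l_0(\mb v)|,\qquad\deg M_{\mb v}=|l_\infty(\mb v)|+1-2a .
\end{equation}
In particular $p=M_{(1,0)}$, $q=M_{(0,1)}$ and $r=M_{(1,-1)}$ are polynomials of the stated degrees.

We claim that $p(0)=1$ and $q(0)=-1$. If a basis with nonnegative entries is not the standard one, it can be written $\mb v,\mb w$ with $\mb v-\mb w$ nonnegative. Replacing $\mb v$ by $\mb v-\mb w$ repeatedly leads from $\mb f,\mb g$ to the standard basis. Suppose that at some step the lowest coefficients on $\{\mb v,\mb w,\mb v+\mb w\}$ are given by $\gamma$. By \eqref{eq:deg}, $\ord M_{\mb v}<\ord M_{\mb w}$, so the right side of \eqref{eq:exchange} has lowest coefficient $1$. The lowest coefficient of $M_{\mb v-\mb w}$ is then $\gamma(\mb v+\mb w)=\gamma(\mb v-\mb w)$. The claim follows by induction.

Consequently $\bZ[s]/(p)=\bZ[s^{\pm1}]/(p)$, and likewise for $q$. So $p,q,r$ are pairwise comaximal in $\bZ[s]$, and by \eqref{eq:cubes} both $p$ and $q$ divide $p^3+q^3+r^3$ there. Finally, \eqref{eq:exchange} gives
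\[
p^3+q^3=r\cdot(p+q)M_{(1,1)} .
\]
The product $(p+q)M_{(1,1)}$ is a polynomial, since $\ord M_{(1,1)}=-1$ and $p(0)+q(0)=0$. So $r$ divides $p^3+q^3+r^3$ as well.
\end{proof}

\begin{example}
For $\mb f=(2,1)$ and $\mb g=(1,1)$ the construction gives
\[
p=1+s+s^2,\qquad q=-(1-sp+s^2p^2),\qquad r=s(p^2-pq+q^2).
\]
\end{example}

For $m,n\ge2$ the degrees are positive and the third is the largest, as required in \S\ref{sec:units}. A triple may be permuted. Letting $m,n\to\infty$, we see that the positive multiples of these degree vectors approximate every $\alpha\in\bR^3_{\ge0}$ in which one entry is the sum of the other two.

\begin{corollary}\label{cor:region}
Suppose that $\min L_i\ge1$ and $6\min L_i+|L|\le12$, and let $(j,k)$ be admissible. Then $[kz(L)/j]\in\Omega^\esc_\rho$ for $\rho=jkE(L)/48$. If $\min L_i=1$ and $j=k=1$, the orders can be taken of the form $\bZ[\theta]$.
\end{corollary}
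\begin{proof}
Put $L_0=\min L_i$. Moving $L$ slightly towards $(1,1,1)$, we may assume by closedness that $6L_0+|L|<12$. Define
\begin{equation}\label{eq:param}
\alpha_i=\tfrac13\big(|L|-2L_0-L_i\big),\qquad\tau=2L_0-\tfrac13|L|,\qquad\beta=2(L_0-1).
\end{equation}
If, say, $L_3=L_0$, then $3\alpha=(L_2-L_0,\,L_1-L_0,\,L_1+L_2-2L_0)$. So the $\alpha_i$ are nonnegative and one is the sum of the other two. Their sum is $S=\frac23|L|-2L_0$, whence
\[
\tau+2S-3\alpha_i=L_i,\qquad4\tau+2S-2\beta=4,\qquad\tau-2\beta=\tfrac13\big(12-6L_0-|L|\big)>0 .
\]
The shape and the number $\rho$ in Theorem~\ref{thm:family} are continuous and homogeneous of degree zero in $(\alpha,\tau,\beta)$. Approximate $\alpha$ by multiples of degree vectors from Theorem~\ref{thm:triples}, and use closedness.
\end{proof}

\subsection{Covering the modular surface}\label{sec:cover}
Put $\lambda(L)=\frac13(L_1^2+L_1L_3+L_3^2)$. Multiplying out gives
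\begin{equation}\label{eq:z}
z(L)=\frac12+\frac{(L_3-L_1)|L|}{6\lambda(L)}+i\,\frac{E(L)}{2\sqrt3\,\lambda(L)} .
\end{equation}
This can be inverted. For $\zeta\in\bH$ and $\lambda>0$ write $\zeta-e^{-\pi i/3}=U+iV$ and $T=\sqrt{U^2+V^2}$, and set
\begin{equation}\label{eq:inverse}
L(\zeta,\lambda)=\sqrt\lambda\,\Big(\frac{V-\sqrt3U}{T},\ \sqrt3T-\frac{2V}{T},\ \frac{V+\sqrt3U}{T}\Big).
\end{equation}
This vector has $\lambda(L)=\lambda$ and $|L|=\sqrt{3\lambda}\,T$. Using $E(L)+3\lambda(L)=(L_1+L_3)|L|$ in \eqref{eq:z}, we get $z(L)=\zeta$.

\begin{proof}[Proof of Theorem~\ref{thm:region}]
We have $L(1+\omega,1)=(1,1,1)$, and $z(L)$ is unchanged when $L$ is scaled. By continuity of \eqref{eq:inverse}, the shapes in question fill a neighborhood of $[\omega]$. Part (1) is contained in Corollary~\ref{cor:region}. For part (2), use the parameters \eqref{eq:param}, where now $\tau=(6-|L|)/3$, and approximate $\alpha$ as before. Theorem~\ref{thm:fields} and a diagonal argument give the sequence, and Lemma~\ref{lem:partial} gives the escape of mass.
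\end{proof}

Consider the open sets
\[
\cU=\{L:\min L_i>1,\ \ 6\min L_i+|L|<12\},\qquad\cV=\{(\zeta,\lambda):L(\zeta,\lambda)\in\cU\}.
\]
By \eqref{eq:z}, $E(L)/48=\lambda(L)\im z(L)/(8\sqrt3)$. So Corollary~\ref{cor:region} gives the following criterion for $z\in\bH$ and admissible $(j,k)$:
\begin{equation}\label{eq:crit}
\text{if }\ \Lambda=\frac{8\sqrt3\,\rho}{\im z}\ \text{ and }\ \Big(\frac jk\,z,\frac{\Lambda}{j^2}\Big)\in\cV,\quad\text{then }[z]\in\Omega_\rho^\esc .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inclusion $\Omega_\rho\subset\{h\le8\sqrt3\,\rho\}$ is Lemma~\ref{lem:lower}. For the rest of (2), let $y=8\sqrt3\,\rho\ge\sqrt3/2$, and let $k\geq 1$ be a power of $3$ with $y/k\in[\sqrt3/2,3\sqrt3/2]$. For $L=(1,c,1)$ with $1\le c\le4$ we have $\lambda(L)=1$ and $z(L)=\frac12+i(2c+1)/(2\sqrt3)$. Choose $c$ so that $\im z(L)=y/k$ and apply Corollary~\ref{cor:region} with $j=1$. As $k$ is odd, $[kz(L)]=[\frac12+iy]$.

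It remains to prove the first inclusion in (1). Let $z$ lie in the standard fundamental domain, and put $y=\im z$ and $\Lambda=8\sqrt3\,\rho/y$. We use twice that the least prime above $x$ is $(1+o(1))x$.

\emph{Step 1. There is $y_1$ such that $[z]\in\Omega_\rho^\esc$ whenever $y_1\le y\le8\sqrt3\,(\rho-\frac1{10})$.}
In this range $\Lambda\ge1+1.38/y$. We first locate some subsets of $\cV$.

Let $\lambda=1+\varepsilon$ with $\varepsilon>0$ small, and let $\zeta$ lie in the rectangle
\begin{equation}\label{eq:rect}
|U|\le0.95\,\varepsilon,\qquad|V-3.4|\le0.01 .
\end{equation}
By \eqref{eq:inverse},
\[
L_1,L_3=1+\frac\varepsilon2\mp\frac{\sqrt3U}{V}+O(\varepsilon^2),\qquad L_2=\sqrt3V-2+O(\varepsilon).
\]
Here $\sqrt3|U|/V<0.49\,\varepsilon$ and $5.8<\sqrt3V<5.91$. Hence there is $\varepsilon_0\in(0,\frac14)$ such that $(\zeta,\lambda)\in\cV$ whenever $\varepsilon\le\varepsilon_0$.

Next let $1+\varepsilon_0\le\lambda\le5$. Since $7+2\sqrt5<12$, the vector $(\sqrt\lambda,c,\sqrt\lambda)$ lies in $\cU$ for $c$ slightly larger than $1$. It equals $L(\zeta,\lambda)$ for some $\zeta\in\bH$ with $U=0$. By compactness there is a finite list of discs in $\bH$ such that, for each of these $\lambda$, one of the discs times $\{\lambda\}$ lies in $\cV$.

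Now let $j$ be the least positive integer with $\lambda:=\Lambda/j^2\le5$. If $j>1$, then $\lambda>\frac54$. So either $\lambda>1+\varepsilon_0$, and we take the corresponding disc, or $j=1$ and $\lambda=1+\varepsilon$ with $1.38/y\le\varepsilon\le\varepsilon_0$, and we take the rectangle \eqref{eq:rect}. Let $y_0$ be the imaginary part of the center of this set; it takes finitely many values. Let $k$ be the least prime above $jy/y_0$.

For large $y$ the pair $(j,k)$ is admissible, and $jy/k\to y_0$ uniformly in $j$. The points $\frac jk(z+n)$, $n\in\bZ$, lie at height $jy/k$ with spacing $j/k<y_0/y$. In the case of a disc, one of them lies in the disc once $y$ is large. In the case of the rectangle, the spacing is less than $2.54/y$ and the width is $1.9\,\varepsilon>2.62/y$, so one of them lies in the rectangle. Apply \eqref{eq:crit} to $z+n$.

\emph{Step 2. If $\rho$ is large enough, then $[z]\in\Omega^\esc_\rho$ whenever $y\le y_1$.}
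The interval $[y/\sqrt3,\sqrt3y]$ has length at least $1$. After an integer translation we may therefore assume that $\pi/6\le\arg z\le\pi/3$, and then $|z|\ge1$.

The vectors $L=1.05\,(1,1,c)$ with $1\le c\le3$ lie in $\cU$. They satisfy $|z(L)|=1$ and
\[
\arg z(L)=2\arctan\frac{\sqrt3}{2c+1},
\]
which decreases from $\pi/3$ to a value below $\pi/6$. Substitution in \eqref{eq:inverse} gives $L(z(L),\lambda(L))=L$. So for some $\lambda$ the point $(z/|z|,\lambda)$ lies in a fixed compact subset of $\cV$.

Let $j$ be an integer nearest to $\sqrt{\Lambda/\lambda}$, and let $k$ be the least prime above $j|z|$. As $\rho\to\infty$ we have $\Lambda\ge8\sqrt3\,\rho/y_1\to\infty$. Hence $(j,k)$ is eventually admissible, and $(jz/k,\Lambda/j^2)\to(z/|z|,\lambda)$ uniformly in $z$. Now \eqref{eq:crit} applies, and the two steps together prove (1).
\end{proof}

\end{document}
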